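\documentclass[reqno,12pt]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}

\title[Locally sparse integer programs]{Facility location and locally sparse integer programs with bounded subdeterminants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Fiorini, Gollin, Huynh, Keil, Kwon, Oum, Sharma, and Weltge showed that a number of classical problems become tractable when their standard formulations have bounded subdeterminants, and they left uncapacitated facility location open. We settle this case by proving a general theorem. For every fixed $\Delta$, a totally $\Delta$-modular integer program can be solved in polynomial time if each nonzero coefficient lies in a row or a column with at most two nonzeros. This was known when all rows, or all columns, have at most two nonzeros. The theorem also covers fault-tolerant facility location and the disaggregated formulations of max SAT and Boolean max CSP of any arity.

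The proof decomposes signed bipartite graphs with few disjoint negative cycles. After a bounded number of vertices is deleted, each component is either a stable set problem or a matching problem, with totally unimodular pieces attached.
\end{abstract}

\maketitle

\section{Introduction}

A matrix with integer entries is \emph{totally $\Delta$-modular} when none of its subdeterminants exceeds $\Delta$ in absolute value. Shevchenko~\cite{Shev} conjectured that, for constant $\Delta$, such a coefficient matrix makes the integer program
\begin{equation}\label{eq:ip}
\min\{c^\intercal x : b^-\le Ax\le b^+,\ d^-\le x\le d^+,\ x\in\Z^n\}
\end{equation}
solvable in polynomial time. (All data are integral, and bounds may be infinite.) The case $\Delta=1$ is classical, the case $\Delta=2$ is due to Artmann, Weismantel, and Zenklusen~\cite{AWZ}, and all larger values are open. For arbitrary constant $\Delta$, Fiorini, Joret, Weltge, and Yuditsky~\cite{FJWY} proved the conjecture when all rows of $A$, or all columns of $A$, have at most two nonzeros. In the first case, Kober~\cite{Kober} allows a constant number of additional rows and columns, as Aprile et al.~\cite{Aprile} do for transposed network matrices. The papers~\cite{Choi,McF} keep two nonzeros per row and relax the condition on the determinants.

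Recently, Fiorini, Gollin, Huynh, Keil, Kwon, Oum, Sharma, and Weltge~\cite{Source} tested the conjecture on standard formulations of classical problems. Their main theorem confirms it for nine problems, one of which is Boolean max 2-CSP. They single out uncapacitated facility location as an open case, and they ask about constraints of larger arity. Facility location contains both vertex cover and edge cover, and its matrix can have arbitrarily many dense rows and dense columns. However, a dense row never meets a dense column in a nonzero entry. We show that this property suffices.

Call a matrix \emph{locally $2$-sparse} if each nonzero entry lies in a row with at most two nonzeros or in a column with at most two nonzeros.

\begin{theorem}\label{thm:main}
For every constant $\Delta$, the integer program~\eqref{eq:ip} can be solved in polynomial time if $A$ is totally $\Delta$-modular and locally $2$-sparse. In particular, the weighted versions of the following problems can be solved in polynomial time whenever the indicated formulation is totally $\Delta$-modular:
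\begin{itemize}
\item uncapacitated facility location and its fault-tolerant version, in the standard formulation~\eqref{eq:ufl};
\item max SAT with clauses of any length, in the formulation~\eqref{eq:sat};
\item Boolean max CSP of any arity, in the formulation~\eqref{eq:csp}.
\end{itemize}
\end{theorem}

The class of matrices in Theorem~\ref{thm:main} contains both classes of~\cite{FJWY}. We use the algorithm of~\cite{FJWY} as a subroutine, and we claim only polynomial, not strongly polynomial, running time.

The first item answers the question on facility location in~\cite{Source}. For this problem we prove more: it is enough that the client-facility graph has boundedly many disjoint cycles of length $2$ modulo $4$. Ba\"iou and Barahona~\cite{BB} characterized integrality of the linear relaxation by the absence of odd cycles of this kind.

The second item extends the result of~\cite{Source} on max 2-SAT to all clause lengths. Here the formulation matters. Ours has one variable for each occurrence of a literal. For clauses of length at least three, the formulation with a single inequality per clause can have smaller subdeterminants. We do not settle that version of the question, nor the question on hitting triangles in~\cite{Source}.

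Our starting point is a theorem of Yannakakis~\cite{Yann}: a $\{0,\pm1\}$-matrix whose bipartite graph has no negative cycle decomposes into incidence matrices and their transposes. Section~\ref{sec:cycles} shows that our matrices have few disjoint negative cycles, and Section~\ref{sec:structure} proves a decomposition under this weaker assumption. Section~\ref{sec:ip} turns it into an algorithm. The last two sections treat the listed problems.

\section{Cycles and trees}\label{sec:cycles}

Let $G(A)$ be the bipartite graph on the rows and columns of $A$ with an edge for each nonzero entry. We identify vertex sets with the subgraphs they induce. For a vertex set $D$, we write $N(D)$ for its set of neighbors outside $D$, and $N[D]=D\cup N(D)$. A vertex is \emph{light} if its degree is at most two. Thus $A$ is locally $2$-sparse exactly when every edge has a light end.

The \emph{sign} of a path or cycle with $2k$ edges is $(-1)^k$ times the product of the signs of its entries. Signs multiply when paths of even length are concatenated. Let $\nu(G)$ be the maximum number of vertex-disjoint negative cycles in $G$, and call $G$ \emph{balanced} if $\nu(G)=0$. This condition concerns all cycles, not only the chordless ones. A $\{0,\pm1\}$-matrix with a balanced graph is totally unimodular~\cite{Commoner}, and balancedness can be tested in polynomial time~\cite{Yann}.

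A \emph{column tree} is a subgraph that is a tree in which every row has degree at most two.

\begin{lemma}\label{lem:det}
Let $A$ be locally $2$-sparse and totally $\Delta$-modular, let $G=G(A)$, and let $t=\lfloor\log_2\Delta\rfloor$. One can find in polynomial time a set $X_0$ of at most $10t$ vertices such that
\begin{enumerate}
\item[(a)] all edges of $G-X_0$ have entries $\pm1$;
\item[(b)] $\nu(G-X_0)\le t$;
\item[(c)] each row $r$ of $A$ has at most $2\Delta$ neighbors in each column tree of $G-X_0-r$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take a maximal matching $M$ among the edges whose entries have absolute value at least two, and let $X_0=V(M)$. This gives (a). At most $2|M|$ further edges have both ends in $X_0$, because each has a light end. By Tur\'an's theorem, $M$ contains an induced matching of size at least $|M|/5$. This is a diagonal submatrix, so $|M|\le5t$.

A union of disjoint cycles is an induced subgraph, since a light vertex on a cycle has no further edges. A negative cycle of $G-X_0$ has determinant $\pm2$, and (b) follows.

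Suppose that $r$ has more than $2\Delta$ neighbors in a column tree $T$ as in (c). Then $r$ is not light, so all its neighbors are light. Choose $s_j\in\{\pm1\}$ for the columns of $T$ such that $A_{ij}s_j+A_{ik}s_k=0$ whenever a row $i$ has two neighbors $j,k$ in the tree. There is a set $J$ of $\Delta+1$ neighbors of $r$ in $T$ on which $A_{rj}s_j$ has constant sign. Let $T'$ be the minimal subtree containing $J$.

The leaves of $T'$ are exactly the neighbors of $r$ in $T'$, namely the elements of $J$. The tree $T'$ is induced, because each of its light vertices has degree two in $T'$ or is a leaf adjacent to $r$. Its matrix has one more column than rows, has all maximal minors equal to $\pm1$, and annihilates the restriction of $s$. Adding the row $r$ gives a determinant of absolute value $|\sum_{j\in J}A_{rj}s_j|>\Delta$, a contradiction.
\end{proof}

\section{Graphs with few disjoint negative cycles}\label{sec:structure}

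In this section, $G$ is the graph of an arbitrary $\{0,\pm1\}$-matrix.

A \emph{core} of such a graph is a set $K$, consisting only of rows or only of columns, such that every component of the graph minus $K$ has at most two neighbors. These components are the \emph{pockets}. The \emph{torso} is the multigraph on $K$ with an edge $uv$ for each pocket $D$ with $N(D)=\{u,v\}$. We \emph{lift} a subgraph of the torso by replacing each edge with a path through its pocket.

A core is \emph{good} if every pocket $D$ satisfies two conditions:
\begin{itemize}
\item $N[D]$ is balanced;
\item if $N(D)=\{u,v\}$, then all $u$--$v$ paths in $N[D]$ have the same sign $\eps_D$.
\end{itemize}
For a pocket with two neighbors, these conditions say that $N[D]$ is balanced even after we add a new vertex with entry $1$ at $u$ and entry $-\eps_D$ at $v$. So goodness can be tested in polynomial time. It is preserved when core vertices are deleted from the graph.

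In a connected graph $C$, call a vertex set \emph{small} if it is connected, balanced, and has at most two neighbors in $C$. Let $K(C)$ be the set of vertices that lie in no small set. We can compute $K(C)$ by trying all sets of at most two neighbors.

\begin{lemma}\label{lem:structure}
There is a function $f$ with the following property. If $\nu(G)\le t$, then there is a set $X$ of at most $f(t)$ vertices such that, for every unbalanced component $C$ of $G-X$,
\begin{enumerate}
\item[(a)] $K(C)$ is a nonempty core of $C$ whose torso is $3$-edge-connected;
\item[(b)] there is $Z\subseteq K(C)$ with $|Z|\le2t$ such that $K(C)\setminus Z$ is a good core of $C-Z$.
\end{enumerate}
For fixed $t$, these sets can be found in polynomial time.
\end{lemma}

Once existence is known, the last sentence follows by enumeration. We prove existence by induction on $t$, the case $t=0$ being trivial. Below, \emph{bounded} means bounded by a function of $t$.

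As in the resilience argument of~\cite{FJWY}, fix a large number $\theta=\theta(t)$. Suppose that some set $S$ with $|S|\le\theta$ leaves only components with $\nu<t$. At most $t$ of them are unbalanced, and induction gives a suitable set of size at most $\theta+tf(t-1)$.

We may therefore assume that, for every $S$ with $|S|\le\theta$, some component $\beta(S)$ of $G-S$ has $\nu=t$. Every negative cycle of $G$ meets $\beta(S)$. Hence all other components of $G-S$ are balanced, any two sets $\beta(S)$ and $\beta(S')$ intersect, and
\begin{equation}\label{eq:mono}
\beta(S')\cap S=\emptyset\quad\Longrightarrow\quad\beta(S')\subseteq\beta(S).
\end{equation}
In particular, $\beta(S')\subseteq\beta(S)$ if $S\subseteq S'$. We will apply $\beta$ only to sets whose size has a bound independent of $\theta$, and we choose $\theta$ to exceed all these bounds. For a vertex set $U$, let $\rho(U)$ be the least size of a set $S$ with $\beta(S)\cap U=\emptyset$, or $\infty$ if there is none.

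\subsection{Packing claws}

We first build a comb. The path in the next proof comes from an argument of Birmel\'e, Bondy, and Reed~\cite{BBR}.

\begin{lemma}\label{lem:comb}
For $1\le h\le\theta$, there are a path $R$, a set $Y$ with $|Y|=\rho(Y)=h$, and $h$ disjoint $R$--$Y$ paths, such that $R$ and these paths avoid $\beta(Y)$.
\end{lemma}

\begin{proof}
The sets $\beta(S)$ with $|S|<h$ are connected and intersect pairwise. Take a longest path that meets one of them, say $B$, exactly in its last vertex. If it missed another one, we could extend it within $B$ until it first meets that set. So this path has $\rho\ge h$. Adding a vertex raises $\rho$ by at most one, so some initial segment $R$ has $\rho(R)=h$. Choose $Y$ with $|Y|=h$ and $\beta(Y)\cap R=\emptyset$.

If $|S|<h$, then $\beta(S)$ meets both $R$ and $\beta(Y)$, and therefore contains an $R$--$Y$ path. Hence $\rho(Y)=h$, and Menger's theorem gives $h$ disjoint $R$--$Y$ paths. They start outside $\beta(Y)$ and stop on reaching $Y$, so they avoid $\beta(Y)$.
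\end{proof}

Put $m=9t+3$, $L=2m^3+1$, and $k=(3t+1)L$, so that $3k=mL$. Apply Lemma~\ref{lem:comb} with $h=6k$. Select $3k$ of the paths whose first vertices lie on the same side $\mathcal P$ of the bipartition, and let $Y_0\subseteq Y$ be the set of their last vertices. Let $\mathcal Q$ be the other side.

For $U\subseteq\mathcal Q\cap\beta(Y)$ with $|U|\le k$, define
\[
w_U(S)=|S\setminus U|+3|S\cap U|.
\]
Call $U$ \emph{free} if $\beta(Y\cup S)$ meets $U$ for every $S$ with $w_U(S)<3|U|$. The empty set is free.

\begin{lemma}\label{lem:free}
No free set has size $k$.
\end{lemma}

\begin{proof}
Suppose that $U$ is free and $|U|=k$. In $G'=G[\beta(Y)\cup Y_0]$, give capacity three to the vertices of $U$ and capacity one to all others. Let $S\subseteq V(G')$ with $w_U(S)<3k$, and put $S'=S\cup(Y\setminus Y_0)$. Since $|S'|<6k$, the set $\beta(S')$ meets $Y$, necessarily in $Y_0$. It also contains $\beta(Y\cup S)$, which meets $U$. Hence $G'-S$ contains a $U$--$Y_0$ path.

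By the max-flow min-cut theorem, $G'$ contains $3k$ paths from $U$ to $Y_0$ that respect the capacities. Extend them to $R$ along the selected paths. We obtain $k$ disjoint subdivided claws with centers in $\mathcal Q$. Each meets $R$ exactly in its three leaves, and these lie in $\mathcal P$.

Divide $R$ into $m$ disjoint subpaths with $L$ leaves each. The \emph{type} of a claw is the multiset of the three subpaths that contain its leaves. We claim that three claws of the same type, together with the subpaths in this type, contain a negative cycle.

Let $I$ be a subpath that occurs most often in the type; any other subpath occurs at most once. If a leg of the first claw ends outside $I$, continue it along its subpath to another of the three claws, and through that claw to $I$. Use a different claw for each such leg. The center of the first claw is now joined to three distinct vertices of $I\cap\mathcal P$, and so to the middle one by three internally disjoint paths. These paths have odd lengths $2k_1+1$, $2k_2+1$, $2k_3+1$. The signs of the three cycles they form have product $\prod_{i<j}(-1)^{k_i+k_j+1}=-1$. This proves the claim.

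After at most $t$ applications of the claim, at most $3t$ subpaths have been used, and at most $3tL$ claws touch them. At least $L>2m^3$ claws remain, and three of these have the same type. We thus find $t+1$ disjoint negative cycles, a contradiction.
\end{proof}

Next we use the bound on important separators~\cite{Marx,CLL}, in the following form. Given vertex sets $U$ and $U'$, a \emph{separator} is a set $S$ that meets all $U$--$U'$ paths. Its \emph{reach} is the union of the components of $G-S$ that meet $U$. For every $s$, there is a family of at most $4^s$ separators of size at most $s$ such that the reach of any separator of size at most $s$ is contained in the reach of a member of the family.

\begin{lemma}\label{lem:cutoff}
There is a set $X_1$ of bounded size such that, for every $q\in\mathcal Q\cap\beta(X_1)$, some set $S_q$ with $|S_q|\le2$ satisfies $q\notin S_q\cup\beta(X_1\cup S_q)$.
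\end{lemma}

\begin{proof}
By Lemma~\ref{lem:free}, there is a maximal free set $U$, and $|U|<k$. Put $s=9k$, and use Lemma~\ref{lem:comb} to choose a set $\Omega$ with $|\Omega|=\rho(\Omega)=2s+1$. For $|S|\le s$ we have
\begin{equation}\label{eq:omega}
|\Omega\setminus\beta(S)|\le s,
\end{equation}
because $\beta(S\cup(\Omega\cap\beta(S)))$ avoids $\Omega$. For each $U'\subseteq\Omega$, take the above family of separators between $U$ and $U'$. Let $X_1$ be the union of $Y$, $U$, and all these separators.

Let $q\in\mathcal Q\cap\beta(X_1)$. Since $U+q$ is not free, there is a set $S$ with $w_{U+q}(S)\le3|U|+2$ such that $\beta(Y\cup S)$ avoids $U+q$. Let $W$ be the union of the components of $G-(Y\cup S)$ that meet $U$. Put
\[
S_1=S\cap(U\cup N(W)),\qquad S_q=S\setminus S_1.
\]
Then $W$ is a union of balanced components of $G-(Y\cup S_1)$, and $U\subseteq W\cup S_1$. So $\beta(Y\cup S_1)$ avoids $U$, and freeness gives $w_U(S_1)\ge3|U|$. Therefore $w_{U+q}(S_q)\le2$. In particular, $|S_q|\le2$ and $q\notin S_q$.

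The set $Y\cup S$ has size at most $s$. It separates $U$ from $U'=\Omega\cap\beta(Y\cup S)$, and its reach is $W$. Hence some separator $S^*\subseteq X_1$ between $U$ and $U'$, of size at most $s$, has a reach $W^*\supseteq W$. By~\eqref{eq:omega}, we have $|U'|>s$, and so $\beta(S^*)$ meets $U'$. Thus $\beta(S^*)$ is not one of the components that form $W^*$, and it avoids $N[W]$.

It follows that $\beta(X_1)$ avoids $S_1$, so $\beta(X_1\cup S_q)$ avoids $Y\cup S$. By~\eqref{eq:mono}, it is contained in $\beta(Y\cup S)$, which does not contain $q$.
\end{proof}

\subsection{The core}

\begin{lemma}\label{lem:core}
Let $X\supseteq X_1$ have bounded size, and let $C=\beta(X)$. Then $K(C)$ is a nonempty core of $C$, its pockets are the maximal small sets, and its torso is $3$-edge-connected.
\end{lemma}

\begin{proof}
We take neighborhoods in $C$. Let $D_1,D_2$ be small sets that intersect or are adjacent, with neither containing the other. Each contains a neighbor of the other, so $D_1\cup D_2$ has at most two neighbors. Each $D_i$ is a balanced component of $G-(X\cup N(D_i))$. Hence $D_1\cup D_2$ avoids $\beta(X\cup N(D_1)\cup N(D_2))$ and is balanced. So the union is small.

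The maximal small sets are therefore pairwise disjoint and nonadjacent. They are the components of $C-K(C)$, and $K(C)\ne\emptyset$ because $C$ is unbalanced.

If $v\in K(C)$, $|S|\le2$, and $v\notin S$, then $v\in\beta(X\cup S)$. Indeed, otherwise the component of $v$ in $G-(X\cup S)$ would be small. By Lemma~\ref{lem:cutoff}, we get $K(C)\subseteq\mathcal P$, so $K(C)$ is a core.

Finally, suppose that at most two torso edges cross a partition of $K(C)$ into nonempty sets $K',K''$. Let $S'\subseteq K'$ and $S''\subseteq K''$ consist of their ends. The component $\beta(X\cup S'')$ contains $K'$ and hence avoids $K''$. Likewise, $\beta(X\cup S')$ avoids $K'$. So $\beta(X\cup S'\cup S'')$ lies in a pocket. This is impossible, as pockets are balanced.
\end{proof}

It remains to control signs. We use the Erd\H{o}s--P\'osa theorem for cycles through prescribed vertices~\cite{KKM,PW}: if a graph has at most $t$ disjoint cycles that meet a given vertex set, then a bounded number of vertices meets all such cycles. Subdividing edges gives the same statement for cycles through prescribed edges of a multigraph.

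\begin{proof}[Proof of Lemma~\ref{lem:structure}]
Let $K_1=K(\beta(X_1))$, with torso $H_1$. Call an edge of $H_1$ \emph{ambiguous} if its ends are joined through its pocket by paths of both signs. Every cycle of $H_1$ with an ambiguous edge has a negative lift, and disjoint cycles have disjoint lifts. Hence some set $X'\subseteq K_1$ of bounded size meets all these cycles.

Put $X=X_1\cup X'$, $C=\beta(X)$, and $K=K(C)$. Then $C$ is the only unbalanced component of $G-X$, and Lemma~\ref{lem:core} gives (a). A pocket of $K_1$ that meets $C$ is a small set of $C$. So it lies in a single pocket of $K$, and $K\subseteq K_1$.

Let $D$ be a pocket of $K$ such that $N(D)=\{u,v\}$ and $N[D]$ is balanced, where neighborhoods are taken in $C$. We claim that all $u$--$v$ paths in $N[D]$ have the same sign. By (a), there is a $u$--$v$ path $P_0$ in $C-D$. Each $u$--$v$ path $P$ in $N[D]$ forms a cycle with $P_0$. No pocket of $K_1$ meets both paths, so this cycle is a lift of a cycle of $H_1-X'$. Thus $P$ is a lift of a path of $H_1$ whose edges all have a well-defined sign. If two such paths had different signs, their symmetric difference in $H_1$ would contain a negative cycle. This cycle would lift into $N[D]$, a contradiction. The claim follows.

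Now take a maximal family of disjoint negative cycles, each contained in $N[D]$ for some pocket $D$ of $K$. Let $Z$ be the union of the sets $N(D)$ for these at most $t$ pockets. Suppose that $N[D']\setminus Z$ contains a negative cycle for some pocket $D'$. This cycle meets a chosen cycle outside $Z$, so $D'$ is a chosen pocket. But then the cycle lies in $D'$, which is balanced. Hence every $N[D']\setminus Z$ is balanced, and the claim yields (b).
\end{proof}

\section{Locally 2-sparse integer programs}\label{sec:ip}

We return to~\eqref{eq:ip}, with $G=G(A)$ and $t=\lfloor\log_2\Delta\rfloor$. The variables of the columns deleted in Lemma~\ref{lem:structure} can be guessed. Deleted rows are harder, as they may involve many variables. We begin by separating them from the column cores.

\begin{lemma}\label{lem:split}
If $A$ is locally $2$-sparse and totally $\Delta$-modular, then there is a set $X\supseteq X_0$, of size bounded in terms of $\Delta$, such that $G-X$ is the disjoint union of two graphs $G_c$ and $G_r$ with the following properties. The graph $G_r$ has a good core of rows. The graph $G_c$ has a good core of columns, and no row in $X$ has a neighbor in $G_c$. For fixed $\Delta$, these objects can be found in polynomial time.
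\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:structure} to $G-X_0$, and let $X'$ be the union of the resulting set with $X_0$. At most $t$ components of $G-X'$ are unbalanced. Consider one of them, $C$, whose core $K$ consists of columns, and let $r\in X'$ be a row. Every spanning tree of the torso lifts to a column tree. By Lemma~\ref{lem:det}(c), $r$ has at most $2\Delta$ neighbors in $K$.

Suppose that $s$ pockets of $C$ contain a neighbor of $r$, and let $E_r$ be the set of torso edges given by these pockets. If deleting $E_r$ leaves $a\ge2$ components of the torso, then $3a\le2|E_r|$. So some spanning tree omits at least a third of $E_r$. Its lift avoids at least $s/3$ of the $s$ pockets. In each avoided pocket, attach a path from $K$ to a neighbor of $r$. The result is a column tree, and hence $s\le6\Delta$.

Obtain $X$ from $X'$ by adding all sets $Z$ of Lemma~\ref{lem:structure}(b) and, for all $C$ and $r$ as above, the neighbors in $K$ of $r$ and of these $s$ pockets. Those pockets become balanced components. Put them in $G_r$, together with the balanced components of $G-X'$ and what remains of the components with row cores. The rest is $G_c$. Rows in $X\setminus X'$ come from components with row cores, so they have no neighbors in $G_c$ either.
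\end{proof}

Next we simplify~\eqref{eq:ip}. If its linear relaxation is infeasible, we stop. If the relaxation is unbounded, it suffices to decide feasibility, so we replace $c$ by $0$. Let $x^*$ be an optimal solution of the relaxation. By Cook, Gerards, Schrijver, and Tardos~\cite{CGST}, if~\eqref{eq:ip} is feasible, then it has an optimal solution within $\ell_\infty$-distance $n\Delta$ of $x^*$. After a translation, we may thus assume that the variable bounds define a nonempty box $B\subseteq[-\Lambda,\Lambda]^n$, where $\Lambda=n\Delta+1$. Put
\[
f_i(a)=(2\Lambda\|c\|_1+1)\max\{0,\ b_i^--a,\ a-b_i^+\}.
\]
Any solution of
\begin{equation}\label{eq:pen}
\min\Bigl\{F(x)=c^\intercal x+\sum_i f_i((Ax)_i) : x\in B\cap\Z^n\Bigr\}
\end{equation}
is optimal for~\eqref{eq:ip}, or else shows that~\eqref{eq:ip} is infeasible.

Enumerate the polynomially many values of the variables in $X$, and shift the functions $f_i$ accordingly. Then~\eqref{eq:pen} splits into two independent problems of the same form. One consists of $G_c$. The other consists of $G_r$ and the rows in $X$.

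We will use the following consequence of total unimodularity.
\begin{itemize}
\item[(TU)] If $M$ is totally unimodular, then every real vector $x$ is a convex combination of integer points of the polytope
\[
\{x' : \lfloor x\rfloor\le x'\le\lceil x\rceil,\ \lfloor Mx\rfloor\le Mx'\le\lceil Mx\rceil\}.
\]
\end{itemize}
The functions $f_i$ are convex and have integer breakpoints, so the cost of the rows and columns of $M$ is affine on this polytope. In particular, linear programming finds an integer minimizer of this cost subject to any feasible integer bounds on $x\in B$ and $Mx$.

\subsection{Column cores}

The rounding step in the next proof is a persistency argument of the kind used in~\cite[\S3]{FJWY} and by Hirai~\cite{Hirai}.

\begin{lemma}\label{lem:col}
Fix $t$. Problem~\eqref{eq:pen} can be solved in polynomial time for $\{0,\pm1\}$-matrices whose graph has $\nu\le t$ and is given with a good core $K$ of columns.
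\end{lemma}

\begin{proof}
Fix real values $y$ for the variables in $K$. For a pocket $D$, let $\varphi_D(y)$ be the minimum cost of the rows and columns in $D$, taken over real values of its variables within their bounds. This is a convex polyhedral function of at most two coordinates of $y$. For integral $y$, the minimum is attained at an integer point by (TU). So we must minimize
\[
\Phi(y)=\sum_{u\in K}\varphi_u(y_u)+\sum_D\varphi_D(y)
\]
over $\Z^K$, where $\varphi_u(y_u)$ equals $c_uy_u$ within the bounds on $y_u$ and $+\infty$ elsewhere.

Suppose that $N(D)=\{u,v\}$, and use the coordinates $(a,b)=(y_u,\eps_Dy_v)$. The lines $a\in\Z$, $b\in\Z$, and $a-b\in\Z$ triangulate the plane. The matrix of $N[D]$ remains totally unimodular when we add the row $a-b$. By (TU), $\varphi_D$ is at least its linear interpolation on each triangle, and convexity gives equality. Similarly, each term that depends on one variable has integer breakpoints.

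Compute a real minimizer $y^*$ of $\Phi$ by linear programming. We claim that some integer minimizer lies between $\lfloor y^*\rfloor$ and $\lceil y^*\rceil$. The terms of $\Phi$ have subgradients at $y^*$ that sum to zero. Subtracting these linear functions leaves $\Phi$ unchanged, so we may assume that $y^*$ minimizes every term. Each term is then constant on the smallest cell of its subdivision that contains $y^*$.

Let $z$ be an integer minimizer, and let $z'$ be its coordinatewise projection onto $[\lfloor y^*\rfloor,\lceil y^*\rceil]$. Consider one term. If at most one of its variables is fractional in $y^*$, then $z'$ gives a vertex of that cell and minimizes the term. Otherwise, translate the coordinates so that $y^*$ lies in $(0,1)^2$. The cell contains $(0,0)$ and $(1,1)$, so by symmetry we need only consider $z'=(1,0)$. In this case, $z$ satisfies $a\ge1$ and $b\le0$. On the triangle with vertices $(0,0),(1,1),(1,0)$, the term equals $\min\varphi_D+\lambda(a-b)$ for some $\lambda\ge0$. By convexity, this affine function is a lower bound everywhere. Hence $\varphi_D(z)\ge\varphi_D(z')$, and the claim follows.

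Write $y=\lfloor y^*\rfloor+\xi$ with $\xi\in\{0,1\}^K$, fixing $\xi_u=0$ when $y^*_u$ is an integer. For $N(D)=\{u,v\}$, let $\xi'_v=\xi_v$ if $\eps_D=1$, and $\xi'_v=1-\xi_v$ otherwise. On Boolean points, $\varphi_D$ is an affine function minus $\kappa_D\xi_u\xi'_v$. We have $\kappa_D\ge0$, because $\varphi_D$ is convex and is affine along the diagonal $\xi_u=\xi'_v$. We may therefore replace the product by a variable $w_D\in\{0,1\}$ subject to
\[
w_D\le\xi_u,\qquad w_D\le\xi'_v.
\]

The new matrix has two entries $\pm1$ per row. Its graph is obtained from the torso by replacing each edge with a path of sign $\eps_D$, so it has $\nu\le t$. In any nonsingular submatrix, repeated expansion along rows and columns with a single nonzero leaves a disjoint union of cycles. Hence the matrix is totally $2^t$-modular. Integer programs with bounded subdeterminants and at most two nonzeros per row can be solved in polynomial time~\cite[Theorem~1]{FJWY}.
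\end{proof}

\subsection{Row cores}

In this subsection, $A$ denotes the submatrix formed by $G_r$ and the $p$ rows in $X$, which we call \emph{apex rows}. Let $K$ be the good core of $G_r$. A column is \emph{marked} if it is adjacent to an apex row.

For a vector $g$ indexed by the columns, write $\partial_ug=(Ag)_u$. Let $g_D$ agree with $g$ on the pocket $D$ and vanish elsewhere. Fix an order on each $N(D)$, where neighborhoods are taken in $G_r$, and define
\[
\sigma_D(g)=\begin{cases}
\partial_ug_D+\eps_D\,\partial_vg_D&\text{if }N(D)=\{u,v\},\\
\partial_ug_D&\text{if }N(D)=\{u\},\\
0&\text{if }N(D)=\emptyset.
\end{cases}
\]
The \emph{weight} of $g$ is $\sum_{j\text{ marked}}|g_j|+\sum_D|\sigma_D(g)|$. A decomposition $g=\sum_ig^i$ is \emph{conformal} if the vectors $(g^i,Ag^i)$ lie in a common closed orthant.

The next proof borrows three ideas: the trees of Lov\'asz~\cite{Lovasz}, the uncrossing of primitive walks (see~\cite{RTT}), and the finiteness argument of Santos and Sturmfels~\cite{SS}. Bounding additional rows on circuits is also central to~\cite{Aprile}.

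\begin{lemma}\label{lem:graver}
There is a constant $q=q(\Delta)$ such that every integer vector $g$ has a conformal decomposition into integer vectors of weight at most $q$.
\end{lemma}

\begin{proof}
\emph{Atoms.} The matrix $M_D$ of $N[D]$ is totally unimodular. So $(g_D,M_Dg_D)$ is a sum of support-minimal nonzero vectors $(h,M_Dh)$ that have entries in $\{0,\pm1\}$ and lie in a common orthant. Call these vectors $h$, counted with multiplicity, \emph{atoms}. An \emph{end} of $h$ is a row $u\in K$ with $\partial_uh\ne0$, and its sign is $\partial_uh$. An atom is \emph{full} if it has two ends.

Let $h$ be an atom in $D$ with support $J$. By minimality, there is a set $I$ of $|J|-1$ rows of $M_D$ such that the kernel of $M_D[I,J]$ is spanned by $h$. All maximal minors of this submatrix are $\pm1$. So for each $j\in J$, there is a matching of $I$ onto $J-j$.

Fix such a matching for one column $j_0$. Direct its edges from rows to columns, and direct all other edges between $I$ and $J$ from columns to rows. Symmetric differences of the matchings show that every column of $J$ is reachable from $j_0$. An arborescence rooted at $j_0$ is a column tree $T_h$ with column set $J$ and with rows in $I$. If $h$ is full, then $T_h$ lies in $D$.

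Suppose that $h$ is full, with ends $u,v$. Add to $M_D$ the column with entries $1$ at $u$ and $-\eps_D$ at $v$. The matrix remains totally unimodular. Its subdeterminant on the rows $I+u+v$, the columns $J$, and the new column is $\pm(\partial_vh+\eps_D\partial_uh)$. This number is even, so it is zero. Thus full atoms satisfy
\begin{equation}\label{eq:full}
\eps_D=-\partial_uh\cdot\partial_vh\qquad\text{and}\qquad\sigma_D(h)=0.
\end{equation}

\emph{Trails.} At each $u\in K$, form as many disjoint pairs of a positive and a negative end as possible. The pairs link the atoms into open or closed sequences, which we call \emph{trails}. We identify a trail with the sum of its atoms. All unpaired ends at $u$ have the same sign. Hence the decomposition of $g$ into trails is conformal, except possibly in the apex rows. Choose the pairs so that the number of trails is maximum.

Let $h_0,\dots,h_k$ be a trail, where $h_{i-1}$ and $h_i$ are paired at $u_i$. If the trail is closed, we leave the pair between $h_k$ and $h_0$ untouched. Put $s_i=\partial_{u_i}h_{i-1}$. A \emph{repeat} is an interval $[i,j]$ with $1\le i<j\le k$ and $u_i=u_j$.

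Every repeat has $s_i=-s_j$. Otherwise, pairing $h_{i-1}$ with $h_j$ and $h_{j-1}$ with $h_i$ would split the trail in two. In particular, no row occurs three times among the $u_i$.

Moreover, there are no repeats $[i,j]$ and $[i',j']$ with $i<i'<j<j'$. For if there were, we could pair $h_{i-1}$ with $h_{j-1}$ and $h_i$ with $h_j$. This reverses the segment $h_i,\dots,h_{j-1}$ and keeps the number of trails. It changes the sign at the visit $i'$ but not at $j'$, so the new trail could be split.

Thus any two repeats are nested or disjoint. If $[i,j]$ is a minimal repeat, then each of $u_{i+1},\dots,u_{j-1}$ occurs only once. By~\eqref{eq:full}, the pocket of $h_l$ has sign $s_ls_{l+1}$ for $i\le l<j$. The product of these signs is $s_is_j=-1$. So these pockets form a negative cycle of the torso. (If $j=i+2$, the two pockets differ because their signs do.) Distinct minimal repeats give disjoint cycles, so there are at most $t$ of them.

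Remove $h_0$, $h_k$, and the atom $h_i$ for each minimal repeat $[i,j]$. At most $t+1$ runs of consecutive full atoms remain. In a run $h_a,\dots,h_b$, the rows $u_a,\dots,u_{b+1}$ are distinct, so the atoms lie in distinct pockets. Joining their trees through $u_{a+1},\dots,u_b$ gives a column tree.

Hence the trail is a sum of at most $2t+3$ vectors with entries in $\{0,\pm1\}$, each supported on a column tree of $G_r$. By Lemma~\ref{lem:det}(c), each such tree has at most $2\Delta p$ marked columns. Only $h_0$ and $h_k$ can contribute to the $\sigma_D$, each by at most one. So every trail has weight at most
\[
q_0=2\Delta p(2t+3)+2.
\]

\emph{Apex rows.} The apex rows map each trail into the finite set $\Gamma=\{-\Delta q_0,\dots,\Delta q_0\}^p$. For each closed orthant $O$ of $\mathbb R^p$, Gordan's lemma shows that the monoid
\[
\Bigl\{\mu\in\Z_{\ge0}^\Gamma:\sum_{\gamma\in\Gamma}\mu_\gamma\gamma\in O\Bigr\}
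\]
is finitely generated. Let $q_1$ bound the $\ell_1$-norms of the generators for all $O$. Choose $O$ to contain the image of $g$. We can then partition the trails into groups of size at most $q_1$ whose sums all have images in $O$. These sums form the required decomposition, with $q=q_0q_1$.
\end{proof}

We now augment along such vectors, in the manner of Hemmecke, Onn, and Weismantel~\cite{HOW}.

\begin{lemma}\label{lem:row}
For fixed $\Delta$, problem~\eqref{eq:pen} for $G_r$ and the apex rows can be solved in polynomial time.
\end{lemma}

\begin{proof}
Given an integer point $x\in B$, we first show how to minimize $F(x+g)$ over the integer vectors $g$ of weight at most $q$ with $x+g\in B$. Enumerate the values of $g$ on the marked columns and the values $\sigma_D=\sigma_D(g)$. There are polynomially many choices, and each fixes the cost of the apex rows. It also fixes the contribution to $K$ of each pocket with at most one neighbor. Such pockets can be optimized separately by (TU).

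For $N(D)=\{u,v\}$, put $\tau_D=\partial_ug_D$. Then $\partial_vg_D=\eps_D(\sigma_D-\tau_D)$. Let $\psi_D(\tau_D)$ be the minimum cost of the rows and columns in $D$, subject to these two equations, the variable bounds, and the guessed values. By (TU), at integers this agrees with the value of the linear relaxation, which is convex in $\tau_D$. So $\psi_D$ is a convex function on an interval of polynomial length, and we can tabulate it. We discard guesses for which some pocket is infeasible.

It remains to choose the $\tau_D$ so as to minimize the sum of the $\psi_D$ and the costs of the rows in $K$. Introduce a variable and an equation for the value of each row in $K$. Then write every variable as its lower bound plus a sum of $0/1$ increments, whose costs are the successive differences of its convex cost function. This gives an equivalent integer linear program of polynomial size. Its columns have at most two nonzeros, all equal to $\pm1$. Such programs are solvable in polynomial time by weighted matching~\cite[Theorem~36.1]{Schrijver}.

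Start at any integer point of $B$, and repeat this step until it gives no improvement. To bound the number of steps, let $z$ be optimal and apply Lemma~\ref{lem:graver} to $z-x$. There are at most $2n\Lambda$ nonzero summands $g^i$, and each $x+g^i$ lies in $B$. By convexity of the $f_i$ and conformality,
\[
\sum_i\bigl(F(x+g^i)-F(x)\bigr)\le F(z)-F(x).
\]
So each step multiplies the gap $F(x)-F(z)$ by at most $1-1/(2n\Lambda)$. The gap is an integer of polynomial encoding length, and hence it vanishes after polynomially many steps.
\end{proof}

Lemmas~\ref{lem:split}, \ref{lem:col}, and~\ref{lem:row} solve~\eqref{eq:pen}, and therefore~\eqref{eq:ip}, in polynomial time. This proves the first assertion of Theorem~\ref{thm:main}.

\section{Uncapacitated facility location}

An instance consists of a bipartite graph $H$ between facilities $\mathcal F$ and clients $\mathcal C$, opening costs $o_i$, and connection costs $c_{ij}$. We must open some facilities and connect each client to an adjacent open one. The standard formulation is
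\begin{equation}\label{eq:ufl}
\begin{aligned}
\min\ &\sum_{i\in\mathcal F}o_iy_i+\sum_{ij\in E(H)}c_{ij}x_{ij}\\
\text{s.\,t.}\ &\sum_{i\in N_H(j)}x_{ij}=r_j&&\qquad\forall j\in\mathcal C\\
&x_{ij}-y_i\le0&&\qquad\forall ij\in E(H)
\end{aligned}
\end{equation}
with all variables in $\{0,1\}$ and all $r_j=1$. The fault-tolerant version allows arbitrary requirements $r_j$.

Each column $x_{ij}$ has two nonzeros, and each $y_i$ occurs only in rows with two nonzeros. So the matrix is locally $2$-sparse, and the first item of Theorem~\ref{thm:main} follows. The same argument applies to general integer variables, which allow several facilities at one site.

For unit requirements, a weaker assumption suffices.

\begin{proposition}\label{prop:ufl}
For every fixed $t$, uncapacitated facility location can be solved in polynomial time if $H$ has at most $t$ vertex-disjoint cycles of length $2$ modulo $4$.
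\end{proposition}

\begin{proof}
The graph $G$ of~\eqref{eq:ufl} arises from $H$ by subdividing each edge twice. A cycle of length $2k$ in $H$ becomes a cycle of length $6k$ with $2k$ negative entries, so its sign is $(-1)^k$. Hence $\nu(G)\le t$.

Apply Lemma~\ref{lem:structure}, and add all sets $Z$ to $X$. Guess the variable of each column in $X$. For each row in $X$, guess values of all its variables that satisfy it. There are at most $\max\{3,|\mathcal F|\}$ choices per row. Impose each consistent guess through the variable bounds, and delete $X$.

The remaining graph is a disjoint union of graphs with good cores, and there are no apex rows. We pass to~\eqref{eq:pen} with $\Lambda=1$ and apply Lemmas~\ref{lem:col} and~\ref{lem:row}. This is valid because, for $p=0$, the proofs of Lemmas~\ref{lem:graver} and~\ref{lem:row} use only the good core and the bound $\nu\le t$.
\end{proof}

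When every client has two neighbors and connections are free, Proposition~\ref{prop:ufl} is the theorem of~\cite{FJWY} on vertex cover in graphs with bounded odd cycle packing number.

\section{Satisfiability and constraint satisfaction}

In max SAT, we are given clauses $C$ with weights $w(C)\ge0$, and we seek an assignment that maximizes the weight of the satisfied clauses. We read a literal $\ell$ as the expression $x$ or $1-x$. Let $z_{C,\ell}$ indicate that $\ell$ is chosen to satisfy $C$. This gives the $0/1$ program
\begin{equation}\label{eq:sat}
\begin{aligned}
\max\ &\sum_Cw(C)\sum_{\ell\in C}z_{C,\ell}\\
\text{s.\,t.}\ &\sum_{\ell\in C}z_{C,\ell}\le1&&\qquad\forall C\\
&z_{C,\ell}\le\ell&&\qquad\forall C,\ \ell\in C.
\end{aligned}
\end{equation}
Each column $z_{C,\ell}$ has two nonzeros, and the original variables occur only in rows with two nonzeros. So the matrix is locally $2$-sparse.

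For clauses of length at most two, it is shown in~\cite[\S9]{Source} that passing from the formulation used there to~\eqref{eq:sat} does not increase the largest subdeterminant. Their result on max 2-SAT is therefore a special case of the second item of Theorem~\ref{thm:main}.

For Boolean max CSP, let each constraint $P$ have weight $w(P)\ge0$ and be given as a conjunction of clauses. For bounded arity, such a description can be read off the truth table. Regard clauses of different constraints as distinct. The problem is the $0/1$ program
\begin{equation}\label{eq:csp}
\begin{aligned}
\max\ &\sum_Pw(P)z_P\\
\text{s.\,t.}\ &z_P\le z_C&&\qquad\forall P,\ C\in P\\
&z_C=\sum_{\ell\in C}z_{C,\ell}&&\qquad\forall C\\
&z_{C,\ell}\le\ell&&\qquad\forall C,\ \ell\in C.
\end{aligned}
\end{equation}
Only the equations can have more than two nonzeros, and each variable in an equation occurs in exactly one other row. Hence this matrix is locally $2$-sparse too, which completes the proof of Theorem~\ref{thm:main}.

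\begin{thebibliography}{99}

\bibitem{Aprile} M.~Aprile, S.~Fiorini, G.~Joret, S.~Kober, M.~T.~Seweryn, S.~Weltge, and Y.~Yuditsky, \emph{Integer programs with nearly totally unimodular matrices: the cographic case}, arXiv:2407.09477.

\bibitem{AWZ} S.~Artmann, R.~Weismantel, and R.~Zenklusen, \emph{A strongly polynomial algorithm for bimodular integer linear programming}, STOC 2017.

\bibitem{BB} M.~Ba\"iou and F.~Barahona, \emph{On the integrality of some facility location polytopes}, SIAM J. Discrete Math. 23 (2009).

\bibitem{BBR} E.~Birmel\'e, J.~A.~Bondy, and B.~A.~Reed, \emph{Brambles, prisms and grids}, in Graph Theory in Paris, Birkh\"auser, 2007.

\bibitem{CLL} J.~Chen, Y.~Liu, and S.~Lu, \emph{An improved parameterized algorithm for the minimum node multiway cut problem}, Algorithmica 55 (2009).

\bibitem{Choi} M.~Choi, M.~Gorsky, G.~Kim, C.~McFarland, and S.~Wiederrecht, \emph{Odd-cycle-packing-treewidth: on the maximum independent set problem in odd-minor-free graph classes}, arXiv:2511.10019.

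\bibitem{Commoner} F.~G.~Commoner, \emph{A sufficient condition for a matrix to be totally unimodular}, Networks 3 (1973).

\bibitem{CGST} W.~Cook, A.~M.~H.~Gerards, A.~Schrijver, and \'E.~Tardos, \emph{Sensitivity theorems in integer linear programming}, Math. Program. 34 (1986).

\bibitem{Source} S.~Fiorini, J.~P.~Gollin, T.~Huynh, S.~Keil, O.~Kwon, S.~Oum, R.~Sharma, and S.~Weltge, \emph{Combinatorial optimization with bounded subdeterminants}, arXiv:2611.13065.

\bibitem{FJWY} S.~Fiorini, G.~Joret, S.~Weltge, and Y.~Yuditsky, \emph{Integer programs with bounded subdeterminants and two nonzeros per row}, J. ACM 72 (2025); arXiv:2106.05947.

\bibitem{HOW} R.~Hemmecke, S.~Onn, and R.~Weismantel, \emph{A polynomial oracle-time algorithm for convex integer minimization}, Math. Program. 126 (2011).

\bibitem{Hirai} H.~Hirai, \emph{L-extendable functions and a proximity scaling algorithm for minimum cost multiflow problem}, Discrete Optim. 18 (2015).

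\bibitem{KKM} N.~Kakimura, K.~Kawarabayashi, and D.~Marx, \emph{Packing cycles through prescribed vertices}, J. Combin. Theory Ser. B 101 (2011).

\bibitem{Kober} S.~Kober, \emph{Totally $\Delta$-modular IPs with two non-zeros in most rows}, arXiv:2411.15282.

\bibitem{Lovasz} L.~Lov\'asz, \emph{A generalization of K\H{o}nig's theorem}, Acta Math. Acad. Sci. Hungar. 21 (1970).

\bibitem{Marx} D.~Marx, \emph{Parameterized graph separation problems}, Theoret. Comput. Sci. 351 (2006).

\bibitem{McF} C.~McFarland, \emph{Totally $\Delta$-modular tree decompositions of graphic matrices for integer programming}, arXiv:2602.01499.

\bibitem{PW} M.~Pontecorvi and P.~Wollan, \emph{Disjoint cycles intersecting a set of vertices}, J. Combin. Theory Ser. B 102 (2012).

\bibitem{RTT} E.~Reyes, C.~Tatakis, and A.~Thoma, \emph{Minimal generators of toric ideals of graphs}, Adv. in Appl. Math. 48 (2012).

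\bibitem{SS} F.~Santos and B.~Sturmfels, \emph{Higher Lawrence configurations}, J. Combin. Theory Ser. A 103 (2003).

\bibitem{Schrijver} A.~Schrijver, \emph{Combinatorial Optimization: Polyhedra and Efficiency}, Springer, 2003.

\bibitem{Shev} V.~N.~Shevchenko, \emph{Qualitative Topics in Integer Linear Programming}, American Mathematical Society, 1997.

\bibitem{Yann} M.~Yannakakis, \emph{On a class of totally unimodular matrices}, Math. Oper. Res. 10 (1985).

\end{thebibliography}

\end{document}
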